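\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Open Question}
\numberwithin{equation}{section}

\title{The radii of relaxed lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimensions $8$ and $24$, the squared roots of the optimal functions in the linear programming bound for sphere packing form an arithmetic progression of difference $2$. We show that this pattern cannot hold, even asymptotically, unless the dimension is a multiple of $8$. We determine how closely a relaxed lattice can follow such a progression, with the sharp constant in high dimensions, and we construct self-dual relaxed lattices that attain that constant.
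\end{abstract}

\section{Introduction}

Cohn and Elkies \cite{CE} proved that sphere packings in $\R^n$ have center density at most $(r/2)^n$ whenever there is a suitably decaying radial function $f$ with
\begin{equation}\label{primal}
f(0)=\widehat f(0)>0,\qquad \widehat f\ge0,\qquad f(x)\le0\ \text{ for } |x|\ge r .
\end{equation}
Here $\widehat f(y)=\int f(x)e^{2\pi i\langle x,y\rangle}\,dx$. Let $\rho_n$ be the infimum of these $r$. We call a continuous, integrable, radial $f$ \emph{optimal} if it satisfies \eqref{primal} with $r=\rho_n$. The bound is now known to be sharp for $n=1,2,8,24$ \cite{CE,O2,V,CKMRV}. In high dimensions $\rho_n\sim\sqrt n/\pi$ \cite{O1}, and there it is not sharp \cite{Z}.

One would like to know what the optimal functions look like in general. For $n=8$ and $24$, their roots occur at
\begin{equation}\label{pattern}
|x|^2=2j+n/8-1,\qquad j=1,2,\dots.
\end{equation}
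Hartman, Maz\'a\v c, and Rastelli \cite{HMR} constructed Fourier eigenfunctions with the roots \eqref{pattern} in other dimensions, and the large roots found numerically in \cite{ACHLT} lie close to \eqref{pattern}. It is natural to guess that the optimal roots always converge to this progression. We will see that they cannot, unless $n\equiv8\pmod{16}$.

The obstruction comes from the dual program of Cohn \cite{C}. Define a \emph{dual measure} to be a non-negative, radial, tempered measure $g$ on $\R^n$ such that $\widehat g$ is also a non-negative measure and $g(\{0\})=\widehat g(\{0\})=1$. If $g$ and $\widehat g$ are supported on discrete sets of radii, then $g$ is a \emph{relaxed lattice} in the sense of \cite{C}. It is \emph{self-dual} if $\widehat g=g$. For an arithmetic progression $P\subset\R$, define the \emph{deviation} $D(g,P)\ge0$ by
$$
D(g,P)^2=\limsup_{R\to\infty}\frac1{g(B_R)}\int_{B_R}\dist(|x|^2,P)^2\,dg(x),
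$$
where $B_R$ is the closed ball of radius $R$ about the origin. The deviation vanishes if the squared radii of $g$ approach $P$, however slowly. Throughout, $k=n/2$, and $\|u\|$ is the distance from $u$ to the nearest integer.

\begin{theorem}\label{lower}
Let $g$ be a dual measure on $\R^n$, and let $b\in\R$. Then $D(g,b+2\Z)>0$ unless $8\mid n$ and $b\in2\Z$. Furthermore,
$$
D(g,b+2\Z)\ge\frac2\pi\cdot\frac{\sin(\pi\|n/8\|/2)}{2^k+4},
$$
and if $b\in n/8+\Z$, then
$$
D(g,b+2\Z)\ge\frac2\pi\cdot\frac{|\sin(\pi b/2)|}{2^k+4}.
$$
\end{theorem}

Even unimodular lattices show that the exceptional case occurs. In the other cases the bounds are exponentially small, and the next theorem shows that they must be. For $n\ge9$, set
$$
\eta_n=\frac12\sum_{q\ge3}\varphi(q)\,q^{2-k}=\frac12\left(\frac{\zeta(k-3)}{\zeta(k-2)}-1-2^{2-k}\right),
$$
where $\varphi$ is Euler's function. Then $\eta_n\le\eta_9<0.39$ and $\eta_n=O(3^{-k})$.

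\begin{theorem}\label{upper}
Let $n\ge9$, $b\in n/8+\Z$, and $0<\varepsilon\le1/2$, and suppose
\begin{equation}\label{epscond}
\sin\pi\varepsilon>2^{1-k}\big(|\sin(\pi b/2)|+\sin(\pi\varepsilon/2)\big)+\eta_n .
\end{equation}
Then there is a self-dual relaxed lattice in $\R^n$ whose non-zero squared radii are exactly the positive numbers $2j+b\pm\varepsilon$ with $j\in\Z$.
\end{theorem}

Condition \eqref{epscond} holds for all $n\ge9$ when $\varepsilon\ge1/4$. It also holds for $\varepsilon=2^{1-k}|\sin(\pi b/2)|/\pi+C3^{-k}$ when $C$ is a large absolute constant and $n$ is large. The relaxed lattice in Theorem~\ref{upper} has deviation $\varepsilon$ from $b+2\Z$, so the two theorems match:

\begin{corollary}\label{sharp}
For $b\in n/8+\Z$,
$$
\inf_g D(g,b+2\Z)=\frac{2^{1-n/2}}{\pi}\,|\sin(\pi b/2)|+O(3^{-n/2})
$$
as $n\to\infty$, whether $g$ ranges over all dual measures or only over self-dual relaxed lattices.
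\end{corollary}

We also treat progressions with other differences.

\begin{theorem}\label{hecke}
Let $g$ be a dual measure with $D(g,b+\alpha\Z)=D(\widehat g,b'+\beta\Z)=0$, where $\alpha,\beta>0$ and $\alpha\beta>1$. Then there is an integer $q\ge3$ such that
$$
\alpha\beta=1/\cos^2(\pi/q)\qquad\text{and}\qquad 8\mid(q-2)n .
$$
\end{theorem}

The lattices $E_8$, $D_4$, and $A_2$, scaled to covolume $1$, give examples with $q=3,4,6$. When the squared radii lie exactly in $\alpha\Z$ and $\beta\Z$, the theta series is automorphic, and statements of this kind go back to Hecke \cite{H}. Our hypothesis is only asymptotic and allows shifted progressions, so no automorphic form is available. We show that Hecke's group-theoretic argument can still be run on the boundary of the upper half-plane.

Section~\ref{boundary} proves Theorems~\ref{lower} and~\ref{hecke}, and Section~\ref{construct} proves Theorem~\ref{upper}. Section~\ref{dual} applies these results to optimal functions, and gives relaxed lattices in every dimension $n\ge3$ that answer Open Question~4.1 of \cite{C} negatively. We do not settle the main conjecture of \cite{C}, that $\rho_n$ is the largest possible first radius of a self-dual relaxed lattice. Our results only restrict what such a relaxed lattice can look like.

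\section{Boundary values of theta series}\label{boundary}

The idea is to record only the leading singularities of a theta series along the real axis. They obey the modular transformation law exactly, and they are unaffected by perturbations of the radii that die out at infinity.

Let $g$ be a dual measure, and let $\mu$ be its image under $x\mapsto t=|x|^2$. For $\Imag z>0$, put $\Theta(z)=\int e^{i\pi zt}\,d\mu(t)$. A hat will denote the corresponding object for $\widehat g$, which is also a dual measure. The formula for the Fourier transform of a Gaussian gives
\begin{equation}\label{modular}
\widehat\Theta(z)=(z/i)^{-k}\,\Theta(-1/z).
\end{equation}
In particular, $y^k\Theta(iy)=\widehat\Theta(i/y)\to\widehat g(\{0\})=1$ as $y\to0+$.

For a bounded Borel function $\phi$ on $[0,\infty)$, let
$$
M_y[\phi]=y^k\int\phi(t)e^{-\pi yt}\,d\mu(t).
$$
These averages need not converge as $y\to0+$, so we fix a non-principal ultrafilter $\mathcal U$ on the positive integers and define
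$$
E[\phi]=\lim_{N\to\mathcal U}\frac1N\int_{e^{-N}}^1M_y[\phi]\,\frac{dy}y .
$$
Then $E$ is a positive linear functional with $E[1]=1$, so it satisfies the Cauchy--Schwarz inequality. It is unchanged if $M_y$ is replaced by $M_{ay}$ for a fixed $a>0$.

For every progression $P$,
\begin{equation}\label{abel}
E[\dist(t,P)^2]\le D(g,P)^2 .
\end{equation}
Indeed, if $L>D(g,P)^2$, then $\int_{[0,T]}\dist(t,P)^2\,d\mu\le L\mu([0,T])+C$ for some $C$ and all $T$. Integrating against $\pi y^{k+1}e^{-\pi yT}\,dT$ gives $M_y[\dist(t,P)^2]\le LM_y[1]+Cy^k$, and \eqref{abel} follows.

Define
$$
\gamma(s)=E[e^{i\pi st}]\quad(s\in\R),\qquad\omega=e^{i\pi n/4}.
$$
Thus $\gamma(0)=1$, $|\gamma(s)|\le1$, and $\gamma(-s)=\overline{\gamma(s)}$.

\begin{lemma}\label{inversion}
For $s\ne0$,
$$
\widehat\gamma(s)=|s|^k\,\omega^{\sgn s}\,\gamma(-1/s),
$$
and the same holds with $\gamma$ and $\widehat\gamma$ interchanged.
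\end{lemma}

\begin{proof}
Since $\pi te^{-\pi vt/2}\le2/v$, we have
$$
|\Theta'(u+iv)|\le(2/v)\,\Theta(iv/2)=O(v^{-k-1})
$$
as $v\to0+$, uniformly in $u$. For fixed $s\neq 0$, we have $-1/(s+iy)=-1/s+iy/s^2+O(y^2)$. Hence
$$
y^k\,\Theta\big(-1/(s+iy)\big)=|s|^{2k}M_{y/s^2}[e^{-i\pi t/s}]+O(y).
$$
Also, $((s+iy)/i)^{-k}\to|s|^{-k}\omega^{\sgn s}$. By \eqref{modular},
$$
\widehat M_y[e^{i\pi st}]=|s|^k\omega^{\sgn s}M_{y/s^2}[e^{-i\pi t/s}]+o(1),
$$
and averaging over $y$ proves the identity. The second assertion is the first one applied to $\widehat g$.
\end{proof}

\begin{lemma}\label{translation}
If $E[\sin^2(\pi(t-b)/\alpha)]=0$, and in particular if $D(g,b+\alpha\Z)=0$, then
$$
\gamma(s+2/\alpha)=e^{2\pi ib/\alpha}\gamma(s)\qquad\text{for all } s.
$$
\end{lemma}

\begin{proof}
The two sides differ by at most $2E[\,|\sin(\pi(t-b)/\alpha)|\,]$, which vanishes by Cauchy--Schwarz. If $D(g,b+\alpha\Z)=0$, then the hypothesis holds by \eqref{abel}.
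\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Define $\sigma\ge0$ by $\sigma^2=E[\sin^2(\pi(t-b)/2)]$. By \eqref{abel},
$$
\sigma\le(\pi/2)\,D(g,b+2\Z).
$$
We have assumed nothing about the radii of $\widehat g$, but they are controlled automatically. Put $b'=n/4-b$. Lemma~\ref{inversion} with $s=1$ says that $e^{-i\pi b'}\widehat\gamma(1)$ is the complex conjugate of $e^{-i\pi b}\gamma(1)$. Since $1-2\sigma^2=\Real(e^{-i\pi b}\gamma(1))$, it follows that
\begin{equation}\label{samesigma}
\widehat E[\sin^2(\pi(t-b')/2)]=\sigma^2 .
\end{equation}
Now $|e^{-2\pi i(t-b')}-1|\le4|\sin(\pi(t-b')/2)|$, so
$$
|\widehat\gamma(-2)-e^{-2\pi ib'}|\le4\sigma .
$$
Lemma~\ref{inversion} gives $\gamma(1/2)=2^{-k}\omega\,\widehat\gamma(-2)$. If we multiply by $e^{-i\pi b/2}$ and take imaginary parts, we obtain
\begin{equation}\label{half}
\Big|E[\sin(\pi(t-b)/2)]-2^{-k}\sin\pi(3b/2-n/4)\Big|\le2^{2-k}\sigma .
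\end{equation}
The first term on the left has absolute value at most $\sigma$. By \eqref{samesigma}, the same argument applies to $\widehat g$ and $b'$, and $3b'/2-n/4=n/8-3b/2$. Therefore
\begin{equation}\label{two}
(2^k+4)\,\sigma\ge\max\big(|\sin\pi(3b/2-n/4)|,\ |\sin\pi(3b/2-n/8)|\big).
\end{equation}
The numbers $3b/2-n/4$ and $3b/2-n/8$ differ by $n/8$, so one of them is at distance at least $\|n/8\|/2$ from $\Z$. This proves the first inequality in the theorem. If $b\in n/8+\Z$, then $3b/2-n/4\equiv-b/2\pmod2$, which proves the second.

Finally, suppose the deviation is $0$, so that $\sigma=0$. By \eqref{two}, $8\mid n$ and $3b/2\in\Z$. Thus $\omega=1$, and $\chi=e^{i\pi b}$ satisfies $\chi^3=1$. By Lemma~\ref{translation} and \eqref{samesigma},
$$
\gamma(s+1)=\chi\gamma(s)\qquad\text{and}\qquad\widehat\gamma(s+1)=\chi^{-1}\widehat\gamma(s).
$$
We can now compute $\gamma(2/3)$ in two ways:
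\begin{align*}
\gamma(2/3)&=(2/3)^k\,\widehat\gamma(-3/2)=(2/3)^k\chi\,\widehat\gamma(-1/2)=3^{-k}\chi\,\gamma(2)=3^{-k}\chi^3,\\
\gamma(2/3)&=\chi\,\gamma(-1/3)=3^{-k}\chi\,\widehat\gamma(3)=3^{-k}\chi^{-2}.
\end{align*}
Hence $\chi^5=1$ as well, so $\chi=1$ and $b\in2\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hecke}]
Write $\gamma_0=\gamma$, $\gamma_1=\widehat\gamma$, $a_0=2/\alpha$, and $a_1=2/\beta$, and read these subscripts modulo~$2$. By Lemma~\ref{translation}, $\gamma_j(s+a_j)=\chi_j\gamma_j(s)$ with $|\chi_j|=1$. If $s_j\ne0$ and $s_{j+1}=a_{j+1}-1/s_j$, then Lemma~\ref{inversion} gives
\begin{equation}\label{step}
\gamma_{j+1}(s_{j+1})=\chi_{j+1}\,|s_j|^{-k}\,\omega^{-\sgn s_j}\,\gamma_j(s_j).
\end{equation}
Since $\alpha\beta>1$, we can write $\lambda=\sqrt{a_0a_1}=2\cos\theta$ with $0<\theta<\pi/2$. Put $\kappa_j=a_j/\lambda$, so that $\kappa_0\kappa_1=1$. In terms of $u_j=s_j/\kappa_j$, the recursion becomes $u_{j+1}=U(u_j)$, where $U(u)=\lambda-1/u$.

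First start from $s_1=a_1$. Then $\gamma_1(s_1)=\chi_1$, and $u_j=\sin((j+1)\theta)/\sin(j\theta)$. As long as $j\theta<\pi$, the numbers $s_1,\dots,s_{j-1}$ are positive, and \eqref{step} yields
\begin{equation}\label{orbit}
\gamma_j(s_j)=\chi_1\cdots\chi_j\;\omega^{1-j}\left(\frac{\sin\theta}{\kappa_1\cdots\kappa_{j-1}\sin j\theta}\right)^{k}.
\end{equation}
Let $q=\lfloor\pi/\theta\rfloor$, and suppose $q\theta<\pi$. Then $0<\sin q\theta<\sin\theta$. After interchanging $g$ and $\widehat g$ if necessary, we have $\kappa_1\le1$, and so $\kappa_1\cdots\kappa_{q-1}\le1$. Then \eqref{orbit} gives $|\gamma_q(s_q)|>1$, which is impossible. Thus $\theta=\pi/q$ with $q\ge3$, which is the first assertion.

Now $s_{q-1}=0$, so the left side of \eqref{orbit} equals $1$ when $j=q-1$. Comparing arguments gives
\begin{equation}\label{path}
\chi_1\cdots\chi_{q-1}=\omega^{q-2}.
\end{equation}

For a second relation, note that $U$ has order $q$ and permutes the points $\infty,u_1,\dots,u_{q-1}=0$ cyclically. These points decrease, and $U$ preserves orientation, so $U$ also permutes the $q$ complementary open intervals cyclically. Exactly one of those intervals consists of negative numbers. Start again, this time from $s_1=2a_1$, where $\gamma_1(s_1)=\chi_1^2\ne0$. Now $u_1=2\lambda$ lies in the interval $(\lambda,\infty)$. Hence the sequence $u_j$ has period $q$, with $q-1$ positive terms and one negative term in each period.

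If $q$ is odd, then $s_{2q+1}=s_1$, and \eqref{step} gives $(\chi_0\chi_1)^q=\omega^{2(q-2)}$. The square of \eqref{path} is $(\chi_0\chi_1)^{q-1}=\omega^{2(q-2)}$, so $\chi_0\chi_1=1$.

If $q$ is even, then $s_{q+1}=s_1$, and \eqref{step} gives $(\chi_0\chi_1)^{q/2}=\omega^{q-2}$. Comparing with \eqref{path} shows that $\chi_0=1$. Neither relation used $\kappa_1\le1$, so $\chi_1=1$ by symmetry.

In both cases \eqref{path} becomes $\omega^{q-2}=1$, that is, $8\mid(q-2)n$.
\end{proof}

\section{Constructing relaxed lattices}\label{construct}

We now reverse the procedure. We prescribe the boundary values, and assemble a distribution from the functions $e^{-i\pi s|x|^2}$. For $E_8$, this amounts to the classical expansion of the Eisenstein coefficients in Ramanujan sums. To make room for other dimensions, we replace periodicity by a three-term recurrence. A recurrence with a double characteristic root underlies the interpolation formulas of \cite{CKMRV2}. Ours has two distinct roots, which is what makes the result a measure.

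As in \cite{C}, let $\delta_r(f)$ denote the average of $f$ over the sphere of radius $r$. For a Schwartz function $f$ on $\R^n$, define
$$
I_f(s)=\int_{\R^n}f(x)e^{-i\pi s|x|^2}\,dx .
$$

\begin{lemma}\label{synthesis}
Let $n\ge3$. Suppose $\gamma\colon\R\to\C$ has countable support, the sums $\sum_{m\le s<m+1}|\gamma(s)|$ are bounded for $m\in\Z$, $\gamma(0)=1$, and
\begin{equation}\label{selfinv}
\gamma(s)=|s|^k\omega^{\sgn s}\gamma(-1/s)\qquad(s\ne0).
\end{equation}
Then
$$
g(f)=f(0)+\sum_s\gamma(s)I_f(s)
$$
defines a radial tempered distribution with $\widehat g=g$. It is real if $\gamma(-s)=\overline{\gamma(s)}$. Its theta series $\Theta(z)=g(e^{i\pi z|x|^2})$ satisfies $y^k\Theta(s+iy)\to\gamma(s)$ as $y\to0+$.
\end{lemma}

\begin{proof}
The Gaussian transformation formula, continued to the real axis, gives
$$
I_{\widehat f}(s)=|s|^{-k}\omega^{-\sgn s}I_f(-1/s)\qquad(s\ne0).
$$
Hence $|I_f(s)|\le\min(\|f\|_{L^1},|s|^{-k}\|\widehat f\|_{L^1})$. Since $k>1$, the series converges absolutely and defines a tempered distribution. By \eqref{selfinv}, replacing $f$ by $\widehat f$ interchanges the terms indexed by $s$ and $-1/s$. It also interchanges $f(0)$ with the term $I_f(0)=\widehat f(0)$. Thus $\widehat g=g$. The assertion about reality is clear.

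For $f(x)=e^{i\pi(s+iy)|x|^2}$, we have $y^kI_f(s')=y^k(y-i(s-s'))^{-k}$. This equals $1$ if $s'=s$ and tends to $0$ otherwise. For $y\le1$ it is bounded in absolute value by $\min(1,|s-s'|^{-k})$, so the last assertion follows by dominated convergence.
\end{proof}

To find the support of $g$, note that $I_f(s)=\int_\R F(t)e^{-i\pi st}\,dt$, where
$$
F(t)=\frac{\pi^k}{\Gamma(k)}\,t^{k-1}\delta_{\sqrt t}(f)\quad(t>0),\qquad F(t)=0\quad(t\le0).
$$
For $n\ge3$, the function $F$ is continuous and rapidly decreasing, and $I_f(s)=O(|s|^{-k})$. One-dimensional Poisson summation therefore applies. For $\lambda>0$ and real $r$ and $\tau$, it gives
\begin{equation}\label{poisson}
\sum_{m\in\Z}e^{i\pi m\lambda\tau}I_f(r+m\lambda)=\frac2\lambda\sum_{t\in\tau+(2/\lambda)\Z}e^{-i\pi rt}F(t).
\end{equation}

Now let $b\in n/8+\Z$ and $0<\varepsilon\le1/2$. Put $\chi=e^{i\pi b}$, so that $\chi^2=\omega$.

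\begin{lemma}\label{recursion}
There is a unique function $\gamma\colon\Q\to\C$ that satisfies \eqref{selfinv}, takes the values $\gamma(m)=\chi^m\cos(\pi\varepsilon m)$ for $m\in\Z$, and obeys
\begin{equation}\label{threeterm}
\gamma(s+1)-2\chi\cos(\pi\varepsilon)\,\gamma(s)+\chi^2\gamma(s-1)=0 .
\end{equation}
It satisfies $\gamma(-s)=\overline{\gamma(s)}$, and for $p/q$ in lowest terms with $q\ge2$,
\begin{equation}\label{growth}
|\gamma(p/q)|\le\tfrac12|p|\,q^{1-k}.
\end{equation}
\end{lemma}

\begin{proof}
The prescribed values satisfy \eqref{threeterm} on $\Z$. They satisfy \eqref{selfinv} at $s=\pm1$ because $\chi^2=\omega$. We continue by induction on the denominator $q\ge2$. If $0<|p|<q$, then $-q/p$ has smaller denominator, so \eqref{selfinv} determines $\gamma(p/q)$. Each coset of $\Z$ with denominator $q$ contains exactly two such fractions, say $r$ and $r-1$, and \eqref{threeterm} extends $\gamma$ uniquely to the whole coset. Equation \eqref{selfinv} at $s$ is equivalent to the same equation at $-1/s$, so it holds for $|s|>1$ as well. This proves existence and uniqueness. The function $\overline{\gamma(-s)}$ has the same defining properties, so it equals $\gamma(s)$.

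We prove \eqref{growth} by the same induction, and by symmetry we may take $p>0$. If $p=1$, then $|\gamma(p/q)|\le q^{-k}\le\frac12q^{1-k}$. If $1<p<q$, then
$$
|\gamma(p/q)|=(p/q)^k|\gamma(-q/p)|\le(p/q)^k\cdot\tfrac12qp^{1-k}=\tfrac12pq^{1-k}.
$$
If $p>q$, write $p=mq+a$ with $m\ge1$ and $0<a<q$. Solving \eqref{threeterm} gives
$$
\chi^{-m}\gamma(p/q)=\frac{\sin((m+1)\pi\varepsilon)}{\sin\pi\varepsilon}\,\gamma(a/q)-\frac{\sin(m\pi\varepsilon)}{\sin\pi\varepsilon}\,\chi\,\gamma(a/q-1).
$$
The two quotients have absolute values at most $m+1$ and $m$. Since $(m+1)a+m(q-a)=p$, the bound \eqref{growth} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Take $\gamma$ from Lemma~\ref{recursion}, and extend it by $0$ to $\R$. The characteristic roots of \eqref{threeterm} are $e^{i\pi(b\pm\varepsilon)}$. Hence for $r\in\Q\cap[0,1)$ and $m\in\Z$,
$$
\gamma(r+m)=\tfrac12A_+(r)\,e^{i\pi m(b+\varepsilon)}+\tfrac12A_-(r)\,e^{i\pi m(b-\varepsilon)},
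$$
where
$$
A_\pm(r)=\pm\frac{e^{\pm i\pi\varepsilon}\gamma(r)-\chi\gamma(r-1)}{i\sin\pi\varepsilon}.
$$
We have $A_\pm(0)=1$. Next, \eqref{selfinv} gives $\gamma(\pm1/2)=2^{-k}\cos2\pi\varepsilon$, so
$$
|A_\pm(1/2)|\le\frac{2^{-k}|e^{\pm i\pi\varepsilon}-\chi|}{\sin\pi\varepsilon}\le\frac{2^{1-k}\big(|\sin(\pi b/2)|+\sin(\pi\varepsilon/2)\big)}{\sin\pi\varepsilon}.
$$
For each of the $\varphi(q)$ fractions $r$ with denominator $q\ge3$, the bound \eqref{growth} gives $|A_\pm(r)|\le q^{2-k}/(2\sin\pi\varepsilon)$. Thus \eqref{epscond} implies
\begin{equation}\label{small}
\sum_{0<r<1}|A_\pm(r)|<1 .
\end{equation}
In particular, Lemma~\ref{synthesis} applies and produces a real, self-dual distribution $g$. We group the terms of its absolutely convergent series by $r$, and apply \eqref{poisson} with $\lambda=1$ and $\tau=b\pm\varepsilon$. The result is
$$
g=\delta_0+\frac{\pi^k}{\Gamma(k)}\sum_\pm\ \sum_{\substack{t\in b\pm\varepsilon+2\Z\\ t>0}}\Big(1+\sum_{0<r<1}A_\pm(r)e^{-i\pi rt}\Big)\,t^{k-1}\,\delta_{\sqrt t}.
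$$
The two progressions are disjoint and $g$ is real, so every coefficient is real. By \eqref{small}, every coefficient is positive.
\end{proof}

If the radii may be much denser, then a single progression suffices, with any shift. This case is essentially a Poincar\'e series for one of Hecke's groups of infinite covolume.

\begin{proposition}\label{dense}
Let $n\ge3$, and let $\lambda\ge3$ be an integer so large that
$$
K=2\sum_{m\ge1}(m\lambda-1)^{-k}<1/2 .
$$
For every $b\in\R$, there is a self-dual relaxed lattice whose non-zero squared radii are the positive elements of $b+(2/\lambda)\Z$.
\end{proposition}

\begin{proof}
Let $J=\{s:0<|s|<1\}$. Given $h\in\ell^1(J)$, define $\gamma_h$ to equal $1$ at $0$, to equal $h$ on $J$, and to vanish for $1\le|s|\le\lambda/2$. Extend it to $\R$ by $\gamma_h(s+\lambda)=e^{i\pi\lambda b}\gamma_h(s)$. Define an affine map $T$ on $\ell^1(J)$ by
$$
(Th)(s)=|s|^k\omega^{\sgn s}\gamma_h(-1/s).
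$$
It has Lipschitz constant at most $K$, and $\|Th\|_{\ell^1}\le K(1+\|h\|_{\ell^1})$. Its unique fixed point therefore has norm at most $K/(1-K)<1$. For this $h$, the function $\gamma=\gamma_h$ satisfies \eqref{selfinv}, and $\gamma(-s)=\overline{\gamma(s)}$ by uniqueness. Lemma~\ref{synthesis} and \eqref{poisson} give the real, self-dual distribution
$$
g=\delta_0+\frac{2\pi^k}{\lambda\Gamma(k)}\sum_{\substack{t\in b+(2/\lambda)\Z\\ t>0}}\Big(1+\sum_{r\in J}h(r)e^{-i\pi rt}\Big)\,t^{k-1}\,\delta_{\sqrt t},
$$
whose coefficients are positive.
\end{proof}

\section{Consequences for the linear program}\label{dual}

The dual program of \cite{C} asks for the largest $c$ such that there is a tempered measure $g=\delta_0+h$ with $h\ge0$, $h$ supported in $\{|x|\ge1\}$, and $\widehat g\ge c\delta_0$. Cohn, de Laat, and Salmon \cite{CLS} proved that there is no duality gap: the supremum of these $c$ is $\rho_n^n$.

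\begin{corollary}\label{roots}
Let $f$ be an optimal function in $\R^n$, and let $b\in\R$. Unless $8\mid n$ and $b\in2\Z$,
$$
\limsup_{|x|\to\infty,\ f(x)=0}\dist(|x|^2,b+2\Z)>0 .
$$
For the progression \eqref{pattern}, this limit superior is at least
$$
\frac2\pi\cdot\frac{|\cos(\pi n/16)|}{2^{n/2}+4},
$$
which is positive unless $n\equiv8\pmod{16}$.
\end{corollary}

\begin{proof}
We first check that the dual optimum is attained. Fix a non-zero smooth function $\psi\ge0$ supported in the open unit ball, with $\widehat\psi\ge0$. For every feasible $g$ and every $v\in\R^n$, positivity of $\widehat g$ gives
$$
\int\psi(x-v)\,dg(x)\le\int\psi\,dg=\psi(0).
$$
Thus the feasible measures have uniformly bounded mass on unit balls, and a weak limit of a maximizing sequence is feasible and optimal. Average it over rotations and dilate by $\rho_n$. The result is a dual measure $g$ supported in $\{0\}\cup\{|x|\ge\rho_n\}$.

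Let $G_y(x)=e^{-\pi y|x|^2}$. Since $f$ is continuous and integrable and $\widehat f\ge0$, the function $\widehat f$ is integrable. Fourier inversion and Tonelli's theorem give
$$
f(0)+\int_{|x|\ge\rho_n}fG_y\,dg=\int(\widehat f*\widehat G_y)\,d\widehat g\ge(\widehat f*\widehat G_y)(0).
$$
As $y\to0+$, the right side tends to $\widehat f(0)=f(0)$. Since $f\le0$ for $|x|\ge\rho_n$, monotone convergence shows that $f$ vanishes on the support of $g$ away from the origin. Because $g$ has infinite total mass, $D(g,b+2\Z)$ is at most the limit superior in question. Theorem~\ref{lower} now gives both assertions, the second with $b=n/8-1$.
\end{proof}

In particular, unless $n\equiv8\pmod{16}$, one cannot reach an optimal function by moving finitely many of the roots \eqref{pattern}, or by moving all of them by amounts that tend to $0$.

Open Question~4.1 of \cite{C} asks whether every tempered distribution $g$, such that $g$ and $\widehat g$ are linear combinations of spherical delta functions, lies in the span of the rotationally symmetrized Poisson summation distributions. We take the latter to be the symmetrizations of
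\begin{equation}\label{comb}
\sum_{x\in\Lambda+v}e^{2\pi i\langle w,x\rangle}\,\delta_{\{x\}},
\end{equation}
where $\Lambda$ is a lattice, $v,w\in\R^n$, and $\delta_{\{x\}}$ is a point mass. Non-Poisson summation formulas with signed coefficients are well known \cite{G,M,RV}. The constructions of Section~\ref{construct} give positive, self-dual ones.

\begin{proposition}\label{nonpoisson}
The relaxed lattices constructed in Theorem~\ref{upper} with $\varepsilon$ irrational, and in Proposition~\ref{dense} with $b$ irrational, are not finite linear combinations of symmetrized Poisson summation distributions. Thus such self-dual relaxed lattices exist for every $n\ge3$.
\end{proposition}

\begin{proof}
Let $\Theta$ be the theta series of \eqref{comb}, which symmetrization does not change. We claim that $\lim_{y\to0+}y^k\Theta(m+iy)$ exists for each positive integer $m$ and is eventually periodic in $m$. Write $\Lambda=B\Z^n$. Up to a constant factor, the limit is the mean of $e^{2\pi ip_m(u)}$ over $u\in\Z^n$, where
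$$
p_m(u)=\tfrac m2|v+Bu|^2+\langle w,v+Bu\rangle .
$$
By Weyl's equidistribution theorem for polynomials in several variables, this mean exists, and it vanishes unless all non-constant coefficients of $p_m$ are rational. If that happens for at most one $m$, the claim is clear. If it happens for two values of $m$, then $B^TB$ and $B^Tv$ are rational, and hence so is $|v|^2$. The numbers $|v+Bu|^2$ are then rational with bounded denominators, and the claim follows again.

The same periodicity holds for every finite linear combination. By Lemma~\ref{synthesis}, the limits for our examples are the numbers $\gamma(m)$. In the first case $|\gamma(m)|=|\cos\pi\varepsilon m|$, and in the second $\gamma(m\lambda)=e^{i\pi m\lambda b}$. Both sequences take infinitely many values, so neither is eventually periodic.
\end{proof}

The proof of Theorem~\ref{lower} also suggests what should replace \eqref{pattern}. Suppose the squared radii are $2j+b+\varepsilon_j$, with $b=n/8-1$ and $\varepsilon_j$ small. Then \eqref{half} determines the mean of $(-1)^j\varepsilon_j$ to first order, and the simplest displacement with that mean is
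\begin{equation}\label{alternating}
\varepsilon_j=(-1)^{j+1}\,\frac{2^{1-k}}\pi\,\sin(\pi b/2).
\end{equation}
Applying this formula to an individual root is only a heuristic. For $n=7$ and $j=1$ it changes the prediction for $\rho_7^2$ from $1.875$ to $1.864$, while the numerical bound in \cite{CE} corresponds to $1.866$.

The relaxed lattices of Theorem~\ref{upper} have two radii near each term of the progression, whereas \eqref{pattern} has only one. Merging the pairs makes the problem non-linear, and our method does not decide whether it can be solved.

\begin{question}
Suppose $n\ge3$ is not a multiple of $8$. Is there a self-dual relaxed lattice in $\R^n$ whose radii $r_1<r_2<\cdots$ satisfy $r_j^2=2j+O(1)$?
\end{question}

\end{document}
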